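\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Singular Values of Gaussian Matrix Products\\ by Averaging over Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Hanin--Paouris deviation estimate for sums of Lyapunov exponents of a product of $N$ real Gaussian matrices of size $n\times n$, with explicit constants and a stronger tail bound. The proof averages the logarithmic growth of volume over the initial frame. By the Cauchy--Binet formula, this average lies within a deterministic distance of the corresponding sum of log singular values. By Jensen's inequality, its exponential moments are at most those of a sum of independent log-chi variables. No small ball estimate is needed. As an application, the rate of convergence to the triangle law improves from $N^{-1/2}+n^{-1}\log n$ to $N^{-1}\log N+n^{-1}$.
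\end{abstract}

\section{Introduction}
Let $A_1,\ldots,A_N$ be independent $n\times n$ matrices with iid $\mathcal N(0,1/n)$ entries, and put
\[
X=X_{N,n}:=A_N\cdots A_1 .
\]
The subject of this note is the behavior, at finite $N$ and $n$, of the singular values $s_1(X)\geq\cdots\geq s_n(X)$ and of the Lyapunov exponents
\[
\lambda_j:=\frac1N\log s_j(X).
\]
In outline, we do two things.
\begin{enumerate}
\item We reprove and sharpen the main theorem of Hanin and Paouris \cite[Theorem 1.1]{HP}, a deviation bound for $\lambda_m+\cdots+\lambda_k$ valid at any ratio of $N$ to $n$ (Theorem \ref{T:sums}). The argument is self-contained and takes about two pages.
\item We obtain their quantitative triangle law \cite[Theorem 1.2]{HP} under weaker hypotheses and with a smaller failure probability (Theorem \ref{T:global}).
\end{enumerate}
Their further theorem on joint asymptotic normality is not treated here.

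\subsection{Main Technical Result}
Write $\chi_d$ for the length of a standard Gaussian vector in $\R^d$. Following \cite{HP}, set
\[
\mu_{n,j}:=\E\log\frac{\chi_{n-j+1}}{\sqrt n},\qquad \delta_{n,k}:=\frac{n-k+1}{n},
\]
and, for $s>0$,
\[
g_{n,k}(s):=\begin{cases}
\min\{1,\ ns/k\}, & k\leq n/2,\\[2pt]
\min\{\delta_{n,k},\ s/\log(1/\delta_{n,k})\}, & k>n/2 .
\end{cases}
\]

\begin{theorem}[Deviations of Lyapunov Sums]\label{T:sums}
Let $n\geq2$, $N\geq1$ and $1\leq m\leq k\leq n$. For every $s\geq \frac{3k}{nN}\log(en/k)$,
\begin{equation}\label{E:sums}
\P\left(\Big|\frac1n\sum_{j=m}^k(\lambda_j-\mu_{n,j})\Big|\geq s\right)\leq 2\exp\left(-\frac{n^2Ns\,g_{n,k}(s)}{120}\right).
\end{equation}
\end{theorem}

The bound in \cite[Theorem 1.1]{HP} is $c_2\exp(-c_3nNs\min\{1,ng_{n,k}(s)\})$ for $s\geq c_1\frac{k}{nN}\log(en/k)$. Theorem \ref{T:sums} gives it with $c_1=3$, $c_2=2$, $c_3=1/120$, and shows that the minimum with $1$ can be dropped.

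\begin{remark}
The condition $n\geq2$ is implicit in \cite{HP}, where $\delta_{n,k}\leq (n-1)/n$ is stipulated. For $n=1$ the formula for $g_{1,1}$ divides by zero, and reading it as $g_{1,1}=1$ would contradict the central limit theorem. The estimate \eqref{E:bernstein} below, from which \eqref{E:sums} follows, holds for all $n\geq1$.
\end{remark}

\subsection{Convergence of Squared Singular Values to the Uniform Distribution}
Let $\mathcal U$ be the distribution function of the uniform law on $[0,1]$, and let
\[
F_{N,n}(x):=\frac1n\#\{j\leq n:\ s_j(X)^{2/N}\leq x\}.
\]

\begin{theorem}[Rate of Convergence in the Triangle Law]\label{T:global}
There are universal constants $C,c>0$ such that, whenever $\eps\in(0,1/2)$, $n\geq C/\eps$ and $N\geq C\log(1/\eps)/\eps$,
\[
\P\Big(\sup_{x\in\R}|F_{N,n}(x)-\mathcal U(x)|\geq\eps\Big)\leq\exp(-cn^2N\eps^3).
\]
\end{theorem}

Theorem 1.2 of \cite{HP} assumes $N\gtrsim\eps^{-2}$ and $n\gtrsim\log(1/\eps)/\eps$, and its exponent is at most of order $nN\eps^2$. Since $n\eps\geq1$, it is a consequence of Theorem \ref{T:global}.

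\section{Prior Work}
\subsection{Fixed Frames and Small Ball Estimates}
Studying a matrix product through its action on a fixed vector or frame goes back to Furstenberg and Kesten \cite{FK}. For Gaussian factors, the logarithmic volume of the image of a frame is a sum of independent variables. Newman \cite{Ne} used this to identify $\mu_{n,j}$ as the limit of $\lambda_j$, and the triangle law was developed there and by Isopi and Newman \cite{IN}. We use this classical fact too (Lemma \ref{L:fixed}).

Hanin and Paouris \cite{HP} made this approach quantitative in two steps. They bound the moments of the fixed-frame sum by applying Lata\l a's theorem \cite{La} twice. They then show that a fixed frame is unlikely to be much worse than the best one, using a small ball estimate for volumes of random projections that rests on \cite{PP}. The later non-asymptotic work known to us keeps this reduction. This includes Hanin and Jiang \cite{HJ} on non-Gaussian entries, where a martingale argument gives a weaker form of the first step, Dong \cite{Do} on truncated orthogonal matrices, and Huang and Hanin \cite{HH} on sums of products. In our proof the first step is a direct Chernoff bound, and the second step is absent.

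\subsection{Averages over Frames}
The averages $f_j$ defined in \eqref{E:f} are not new. They are the first moment functions in the theory of bi-invariant random walks on $GL_n$; see Voit \cite{V1,V2} and the references there. The closest earlier result is \cite[Proposition 2.1]{V2}, which shows that they differ from the log singular values by at most an unspecified constant $C(n)$. Voit uses this for limit theorems at fixed $n$. Related comparisons occur in work on gaps between singular values \cite{BDQ} and on randomized rank-revealing factorizations \cite{DDH}. Bounding the exponential moments of an average by Jensen's inequality is the device Hoeffding used for $U$-statistics \cite{Ho}.

What we add is the explicit constant in Proposition \ref{P:compare}, its version for blocks in Lemma \ref{L:block}, and the observation that these combine with Jensen's inequality to give the estimates above in every dimension.

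\section{Idea of Proof: Reduction to an Average over Frames}
Take $k=1$. Let $M$ be an invertible matrix with top right singular vector $v$, and let $\theta$ be a unit vector. Then
\[
\log s_1(M)+\log|\langle v,\theta\rangle|\ \leq\ \log\|M\theta\|\ \leq\ \log s_1(M).
\]
If $M=X$ and $\theta$ is fixed, the error $\log|\langle v,\theta\rangle|$ is random, and its tail is a small ball probability. If we average over $\theta$ on the sphere, the error becomes a number that does not depend on $M$. Thus $f_1(M)=\E_\theta\log\|M\theta\|$ is within $\frac12\log n+O(1)$ of $\log s_1(M)$ for \emph{every} $M$. The averaging costs nothing in concentration, because
\[
\E_X e^{pf_1(X)}\leq\E_\theta\E_X\|X\theta\|^p
\]
for all real $p$, and $\|X\theta\|$ is a product of independent chi variables. For general $k$ we replace lengths by volumes.

Section \ref{S:background} records standard facts about the QR factorization and chi variables. The two steps just described are carried out in \S\ref{S:compare} and \S\ref{S:concentration}, and are combined in \S\ref{S:sums} to prove Theorem \ref{T:sums}. Section \ref{S:global} concerns only Theorem \ref{T:global}.

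\section{Background on QR Factors and Chi Variables}\label{S:background}
Factor an invertible $n\times n$ matrix as $B=QR$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal, and put $r_j(B):=R_{jj}$. This is the distance from the $j$th column of $B$ to the span of the earlier columns. In particular, $r_j(OB)=r_j(B)$ for orthogonal $O$. If $H$ consists of the first $k$ columns of $B$, then
\begin{equation}\label{E:gram}
r_1(B)^2\cdots r_k(B)^2=\det(H^TH).
\end{equation}
Diagonals of triangular matrices multiply, so for invertible $M$ we have
\begin{equation}\label{E:L}
L_j(M,B):=\log\frac{r_j(MB)}{r_j(B)}=\log r_j(MQ).
\end{equation}
The description of $r_j$ as a distance gives $\log s_n(M)\leq L_j(M,B)\leq\log s_1(M)$.

Throughout, $G$ is an $n\times n$ matrix of iid standard Gaussians, independent of $X$. Given the earlier columns, $r_j(G)$ is the length of the projection of a standard Gaussian vector onto a subspace of dimension $n-j+1$. This gives Bartlett's decomposition:
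\begin{equation}\label{E:bartlett}
r_1(G),\ldots,r_n(G)\ \text{ are independent, and }\ r_j(G)\sim\chi_{n-j+1}.
\end{equation}

\begin{lemma}\label{L:fixed}
For each fixed invertible $B$, the vector $(L_j(X,B))_{j\leq n}$ has the law of $(\sum_{i=1}^NY_{i,j})_{j\leq n}$, where the $Y_{i,j}$ are independent and $Y_{i,j}\sim\log(\chi_{n-j+1}/\sqrt n)$.
\end{lemma}
\begin{proof}
Let $Q_i$ be the orthogonal factor of $A_i\cdots A_1B$, and $Q_0$ that of $B$. Telescoping and \eqref{E:L} give $L_j(X,B)=\sum_{i=1}^N\log r_j(A_iQ_{i-1})$. Conditionally on $A_1,\ldots,A_{i-1}$, the matrix $A_iQ_{i-1}$ has the law of $G/\sqrt n$. These matrices are therefore iid, and \eqref{E:bartlett} applies.
\end{proof}

\begin{lemma}\label{L:chi}
For $d\geq1$ and $|p|\leq d/2$,
\[
\frac12\log d-\frac1d\leq\E\log\chi_d\leq\frac12\log d,
\qquad
\E\, e^{p(\log\chi_d-\E\log\chi_d)}\leq e^{5p^2/(2d)}.
\]
\end{lemma}
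\begin{proof}
Let $\psi=\Gamma'/\Gamma$ and
\[
K(p):=\log\E\chi_d^p=\tfrac p2\log2+\log\Gamma(\tfrac{d+p}2)-\log\Gamma(\tfrac d2).
\]
Then $\E\log\chi_d=K'(0)=\frac12(\log2+\psi(d/2))$. Since $\psi$ increases and $\int_x^{x+1}\psi=\log x$, we have $\psi(x)\leq\log x\leq\psi(x+1)=\psi(x)+1/x$. This proves the first claim. The second follows from Taylor's formula, because for $|p|\leq d/2$
\[
K''(p)=\sum_{i\geq0}\frac1{(d+p+2i)^2}\leq\frac1{(d+p)^2}+\frac1{2(d+p)}\leq\frac5d.\qedhere
\]
\end{proof}

\section{Lyapunov Sums via Averaging}\label{S:compare}
For an invertible $n\times n$ matrix $M$ and $0\leq k\leq n$, define
\begin{equation}\label{E:f}
f_j(M):=\E_G\,L_j(M,G),\qquad \Delta_k(M):=\sum_{j=1}^k\big(\log s_j(M)-f_j(M)\big).
\end{equation}
Put $h_d:=\sum_{i=1}^d\E\log\chi_i$, with $h_0=0$, and $b_{n,k}:=h_n-h_{n-k}-h_k$.

\begin{proposition}\label{P:compare}
For every invertible $M$ and $1\leq k\leq n$,
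\[
0\leq\Delta_k(M)\leq b_{n,k}\leq\tfrac32k\log(en/k).
\]
\end{proposition}
\begin{proof}
For orthogonal $O,O'$ we have $L_j(OMO',G)=L_j(M,O'G)$, and $O'G$ has the law of $G$. We may therefore assume $M=\diag(s_1,\ldots,s_n)$ with $s_1\geq\cdots\geq s_n>0$. Let $H$ consist of the first $k$ columns of $G$. For a $k$-element set $J\subseteq\{1,\ldots,n\}$, let $H_J$ consist of the rows of $H$ indexed by $J$. The Cauchy--Binet formula gives
\[
\det(H^TM^2H)=\sum_J\Big(\prod_{j\in J}s_j^2\Big)\det(H_J)^2,\qquad \det(H^TH)=\sum_J\det(H_J)^2 .
\]
The largest coefficient in the first sum is that of $J_0=\{1,\ldots,k\}$. Hence
\[
\frac{\det(H_{J_0})^2}{\det(H^TH)}\ \leq\ \frac{1}{s_1^2\cdots s_k^2}\cdot\frac{\det(H^TM^2H)}{\det(H^TH)}\ \leq\ 1 .
\]
Apply $\frac12\E\log$ to all three terms. By \eqref{E:gram}, the middle one becomes $-\Delta_k(M)$. By \eqref{E:gram} and \eqref{E:bartlett}, used in dimensions $k$ and $n$, the left one becomes $h_k-(h_n-h_{n-k})=-b_{n,k}$. Finally, Lemma \ref{L:chi} and $\binom nk\leq(en/k)^k$ give
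\[
b_{n,k}=\sum_{i=1}^k\big(\E\log\chi_{n-k+i}-\E\log\chi_i\big)\leq\frac12\log\binom nk+k\leq\frac32k\log\frac{en}k.\qedhere
\]
\end{proof}

\section{Concentration for the Averaged Sums}\label{S:concentration}
Fix $1\leq m\leq k\leq n$ and set
\[
Z:=\sum_{j=m}^k\big(f_j(X)-N\mu_{n,j}\big),\qquad V:=\sum_{j=m}^k\frac1{n-j+1}.
\]

\begin{proposition}\label{P:tail}
For every $t\geq0$,
\[
\P(|Z|\geq t)\leq2e^{-\Phi(t)},\qquad\text{where}\quad\Phi(t):=\min\left\{\frac{t^2}{10NV},\ \frac{(n-k+1)t}{4}\right\}.
\]
\end{proposition}
\begin{proof}
Let $|p|\leq(n-k+1)/2$. Jensen's inequality for $\E_G$, followed by Lemmas \ref{L:fixed} and \ref{L:chi} with $G$ held fixed, yields
\[
\E\, e^{pZ}\leq\E_G\,\E_X\exp\Big(p\sum_{j=m}^k\big(L_j(X,G)-N\mu_{n,j}\big)\Big)\leq\exp\big(\tfrac52NVp^2\big).
\]
Choose $p=\min\{t/(5NV),\,(n-k+1)/2\}$. For either sign, Markov's inequality gives
\[
\P(\pm Z\geq t)\leq\exp\big(-pt+\tfrac52NVp^2\big)\leq e^{-pt/2}=e^{-\Phi(t)}.\qedhere
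\]
\end{proof}

\section{Lyapunov Sums: Proof of Theorem \ref{T:sums}}\label{S:sums}
By the definitions,
\begin{equation}\label{E:split}
N\sum_{j=m}^k(\lambda_j-\mu_{n,j})=Z+\Delta_k(X)-\Delta_{m-1}(X).
\end{equation}
The function $x\log(en/x)$ increases on $(0,n]$, and $\Delta_0=0$. So Proposition \ref{P:compare} places both $\Delta_k(X)$ and $\Delta_{m-1}(X)$ in $[0,\frac32k\log(en/k)]$. Proposition \ref{P:tail} now gives, for all $n,N\geq1$ and $t\geq0$,
\begin{equation}\label{E:bernstein}
\P\left(N\Big|\sum_{j=m}^k(\lambda_j-\mu_{n,j})\Big|\geq\frac32k\log\frac{en}k+t\right)\leq2e^{-\Phi(t)}.
\end{equation}

It remains to express this through $g_{n,k}$. Take $t=nNs/2$, which is at least $\frac32k\log(en/k)$ by the hypothesis on $s$. The probability in \eqref{E:sums} is then at most $2e^{-\Phi(t)}$, and
\[
\Phi(t)\geq\frac{n^2Ns}{40}\min\Big\{\frac sV,\ \delta_{n,k}\Big\}.
\]
If $k\leq n/2$, then $\delta_{n,k}\geq1/2$ and $V\leq2k/n$. If $k>n/2$, then $k\geq2$, so $d:=n-k+1$ satisfies $d+1\leq n$, and
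\[
V\leq\frac1d+\log\frac nd\leq2\log\frac{d+1}d+\log\frac nd\leq3\log\frac1{\delta_{n,k}} .
\]
In both cases $\min\{s/V,\delta_{n,k}\}\geq g_{n,k}(s)/3$. This proves Theorem \ref{T:sums}.\hfill$\square$

\section{Convergence to the Triangle Law: Proof of Theorem \ref{T:global}}\label{S:global}
To get the improved rate, we first show that the deterministic error in \eqref{E:split} is controlled by the length of the block of indices, wherever the block is placed.

\begin{lemma}\label{L:block}
Let $1\leq m\leq k\leq n$ and $\ell:=k-m+1$. For every invertible $M$,
\[
|\Delta_k(M)-\Delta_{m-1}(M)|\leq\tfrac32\ell\log(en/\ell).
\]
Consequently, for all $t\geq0$,
\begin{equation}\label{E:block}
\P\left(N\Big|\sum_{j=m}^k(\lambda_j-\mu_{n,j})\Big|\geq\frac32\ell\log\frac{en}\ell+t\right)\leq2e^{-\Phi(t)}.
\end{equation}
\end{lemma}
\begin{proof}
The orthogonal factor $U$ of $G$ is Haar distributed, and $f_j(M)=\E\log r_j(MU)$ by \eqref{E:L}. Factor $MU=QR$. Let $R'$ be the upper left block of $R$ of size $k$, and $R''$ the lower right block of size $n-m+1$. Let $U',U''$ be Haar orthogonal matrices of these sizes, independent of $U$. For $m\leq j\leq k$, the triangular shape of $R$ gives
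\[
r_j\big(MU\diag(U',\mathrm{Id})\big)=r_j(R'U'),\qquad
r_j\big(MU\diag(\mathrm{Id},U'')\big)=r_{j-m+1}(R''U'').
\]
Both $U\diag(U',\mathrm{Id})$ and $U\diag(\mathrm{Id},U'')$ are Haar distributed. Therefore
\begin{equation}\label{E:restrict}
f_j(M)=\E f_j(R')=\E f_{j-m+1}(R''),\qquad m\leq j\leq k,
\end{equation}
where each $f$ is taken in the dimension of its argument.

The matrices $(R')^TR'$ and $R''(R'')^T$ are principal submatrices of $R^TR$ and $RR^T$, respectively. Since $R$ has the singular values of $M$, Cauchy interlacing gives
\[
s_j(R')\leq s_j(M)\leq s_{j-m+1}(R''),\qquad m\leq j\leq k.
\]
Apply Proposition \ref{P:compare} to $R'$ and $R''$. It gives $\Delta_k(R')\geq0$, $\Delta_{m-1}(R')\leq b_{k,m-1}=b_{k,\ell}$ and $\Delta_\ell(R'')\leq b_{n-m+1,\ell}$. Hence
\[
\sum_{j=m}^kf_j(R')\leq\sum_{j=m}^k\log s_j(M)+b_{k,\ell},\qquad
\sum_{i=1}^\ell f_i(R'')\geq\sum_{j=m}^k\log s_j(M)-b_{n-m+1,\ell}.
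\]
Both $b$'s are at most $\frac32\ell\log(en/\ell)$. Taking expectations and using \eqref{E:restrict} proves the first claim. The second follows from \eqref{E:split} and Proposition \ref{P:tail}.
\end{proof}

We turn to Theorem \ref{T:global}. Put $\ell:=\lfloor\eps n/5\rfloor$, $\eta:=\ell/n$ and $q:=\lfloor1/\eta\rfloor$. If $C$ is large enough, the hypotheses imply
\begin{equation}\label{E:parameters}
\ell\geq11,\qquad \eps/10\leq\eta\leq\eps/5,\qquad N\eta\geq12\log(e/\eta).
\end{equation}
For $1\leq a\leq q-1$, consider the block $I_a:=\{j:\ a\ell<n-j+1\leq(a+1)\ell\}$. For this block, $V\leq1/a$ and $n-k+1>a\ell$. Take $t=N\ell/(8a)$ in \eqref{E:block}. Since $a\leq1/\eta$, \eqref{E:parameters} gives $t\geq\frac32\ell\log(en/\ell)$, and also $\Phi(t)\geq N\ell^2\eta/640$. By a union bound, the inequalities
\begin{equation}\label{E:good}
\Big|\frac2\ell\sum_{j\in I_a}(\lambda_j-\mu_{n,j})\Big|<\frac1{2a},\qquad 1\leq a\leq q-1,
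\end{equation}
all hold outside an event of probability at most
\[
\frac2\eta\, e^{-N\ell^2\eta/640}\leq e^{-N\ell^2\eta/1280}\leq e^{-cn^2N\eps^3},
\]
where we used \eqref{E:parameters} again.

Assume \eqref{E:good}, and let $\gamma_a$ be the geometric mean of $s_j(X)^{2/N}$ over $j\in I_a$. For such $j$, Lemma \ref{L:chi} gives $\log(a\eta)-\frac1{2a}\leq2\mu_{n,j}\leq\log((a+1)\eta)$. Therefore
\[
(a-1)\eta\leq a\eta\, e^{-1/a}\leq\gamma_a\leq(a+1)\eta\, e^{1/(2a)}\leq(a+3)\eta .
\]
Among the numbers $s_j(X)^{2/N}$, the $a\ell$ smallest are at most $\gamma_a$, and all but the $(a+1)\ell$ smallest are at least $\gamma_a$. Hence
\[
F_{N,n}(x)\geq a\eta\quad\text{for }x\geq(a+3)\eta,\qquad\quad F_{N,n}(x)\leq(a+1)\eta\quad\text{for }x<(a-1)\eta .
\]
The first inequality is trivial for $a\leq0$, and the second is trivial for $a\geq q$. Given $x\in[0,1]$, use the first with $a=\lfloor x/\eta\rfloor-3$ and the second with $a=\lfloor x/\eta\rfloor+2$. This gives $|F_{N,n}(x)-\mathcal U(x)|\leq4\eta<\eps$. By monotonicity the same bound holds for $x\notin[0,1]$, which proves Theorem \ref{T:global}.\hfill$\square$

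\end{document}
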